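\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}
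\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Zero-cycles on fibrations with arbitrary fibres]
{The fibration method for zero-cycles over projective space, with arbitrary fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-cycle, Brauer--Manin obstruction, fibration method, Albanese torsor, Suslin homology}
\subjclass[2020]{14G12, 11G35, 14C25, 14F22}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field, fibred over a projective space. We prove that a family of local zero-cycles orthogonal to $\Br(X)$ can be moved, modulo any integer $n$, onto a single closed fibre, where it becomes an adelic point orthogonal to the $n$-torsion of the Brauer group. Nothing is assumed about the cohomology of the generic fibre or about the degenerate fibres.

We deduce that the exactness of the local-global sequence (E) passes from the fibres to $X$ as soon as the total space of the Albanese torsor of the generic fibre is retract rational. This covers all fibres with $H^1(\mathcal O)=0$, as well as certain families of irregular varieties whose Albanese variety is not isotrivial.
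\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Call a variety \emph{nice} if it is smooth, projective and geometrically integral. Let $X$ be a nice variety over a number field $k$. The Brauer--Manin pairing gives a complex
\begin{equation}\tag{E}
\widehat{\CH_0}(X)\longrightarrow\prod_v\widehat{\CH_0'}(X_v)\longrightarrow\Hom(\Br(X),\Q/\Z).
\end{equation}
Here $\widehat A=\varprojlim A/n$, and $\CH_0'$ is $\CH_0$ at the finite places and $\CH_0$ modulo norms from $\mathbb C$ at the infinite places. A conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito predicts that this complex is exact \cite{KS,CT95,W}. When it is, we say that $X$ satisfies (E). This implies the property $(\mathrm E_1)$: if there is a family of local zero-cycles of degree $1$ orthogonal to $\Br(X)$, then $X$ has a zero-cycle of degree $1$.

A \emph{fibration} is a dominant morphism $\pi:X\to\P^r$, $r\geq1$, with $X$ nice and with geometrically integral generic fibre $X_\eta$. The question is whether these properties pass from the closed fibres to $X$. The closest earlier results are the following.

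\begin{itemize}
\item[-] Building on work of Salberger \cite{Sal}, of Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CTSSD} and of Harari \cite{Har}, Liang \cite{Liang} treats $(\mathrm E_1)$ and approximation in degree $1$. He assumes that $\Br(X_{\bar\eta})$ is finite and $\Pic(X_{\bar\eta})$ is torsion-free, and he imposes conditions on the degenerate fibres.

\item[-] Harpaz and Wittenberg \cite{HW} prove that (E) passes to $X$ if $X_{\bar\eta}$ is rationally connected. More generally, they allow fibres with trivial abelian fundamental group whose Chow group of zero-cycles of degree $0$ vanishes over all algebraically closed extensions. They also treat bases involving a curve of positive genus, which we do not consider.

\item[-] Ieronymou \cite{Ier} obtains existence theorems with $\Br(X_{\bar\eta})$ infinite, for smooth fibrations over $\P^1$. His hypotheses include that $\Pic(X_{\bar\eta})$ is torsion-free, and the Tate or Mumford--Tate conjecture. For irregular fibres, results are known for special pencils of curves, assuming the finiteness of Tate--Shafarevich groups; see \cite{CTSS} and the references there.
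\end{itemize}

These general theorems compare the Brauer group of a closed fibre with that of $X_\eta$. This breaks down when $\Pic(X_{\bar\eta})$ has $n$-torsion. The group $\Br(X_\theta)[n]$ is then infinite modulo constants, and no finite subgroup of $\Br(X_\eta)$ accounts for it. Our main result needs no such comparison. It applies to every fibration, including those with multiple fibres.

\begin{thmA}[Theorem \ref{main}]
Let $\pi:X\to\P^r$ be a fibration over a number field $k$, and $\mathsf{Hil}$ a Hilbert subset of $\P^r$. Let $n\geq1$ and let $S$ be a finite set of places. Let $(z_v)$ be a family of local zero-cycles of the same degree, orthogonal to $\Br(X)$.

Then there are a closed point $\theta\in\mathsf{Hil}$ and an adelic point $(x_w)$ of the $k(\theta)$-variety $X_\theta$ such that

- $(x_w)$ is orthogonal to $\Br(X_\theta)[n]$,

- $\sum_{w\mid v}x_w=z_v$ in $\CH_0(X_v)/n$ for all $v\in S$.
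\end{thmA}

A first consequence is that all the geometric hypotheses of Theorems A, B and C of \cite{Liang} can be dropped, provided that the obstruction on the fibres is given by Brauer classes of bounded order. This proviso is automatic in the setting of \cite{Liang}.

\begin{thmB}[\S\ref{bounded}]
Let $\pi:X\to\P^r$ be a fibration, $\mathsf{Hil}$ a Hilbert subset and $m\geq1$. Suppose that there is an integer $n\geq1$ with the following property. For every $\theta\in\mathsf{Hil}$, every adelic point of $X_\theta$ orthogonal to $\Br(X_\theta)[n]$ is congruent modulo $m$, at any prescribed finite set of places, to a zero-cycle of degree $1$ on $X_\theta$.

Then every family of local zero-cycles of degree $1$ orthogonal to $\Br(X)$ is congruent modulo $m$, at all places, to a zero-cycle of degree $1$ on $X$. In particular $X$ satisfies $(\mathrm E_1)$.
\end{thmB}

For irregular fibres such a bound is a strong requirement. The next result needs no bound. Let $\Alb^1(X_\eta)$ be the Albanese torsor of $X_\eta$. Its \emph{total space} is any $k$-variety with the same function field.

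\begin{thmC}[\S\ref{albanese}]
Let $\pi:X\to\P^r$ be a fibration and $\mathsf{Hil}$ a Hilbert subset. Suppose that the total space of $\Alb^1(X_\eta)$ is retract rational over $k$. This holds in particular if $H^1(X_\eta,\mathcal O)=0$.

(i) If $X_\theta$ satisfies $(\mathrm E_1)$ for all $\theta\in\mathsf{Hil}$, then $X$ satisfies $(\mathrm E_1)$.

(ii) If $X_\theta$ satisfies $(\mathrm E)$ for all $\theta\in\mathsf{Hil}$, then $X$ satisfies $(\mathrm E)$.
\end{thmC}

Every variety of positive dimension is birational to a fibration in curves, so Theorem A also has a consequence for all of them.

\begin{corD}[\S\ref{appl}]
Let $X$ be a nice variety of positive dimension with a family of local zero-cycles of degree $1$ orthogonal to $\Br(X)$. There is an integer $g$ with the following property. For every $n\geq1$ there are an extension $K/k$ of degree $\equiv1\bmod n$ and a nice $K$-curve $C$ of genus $g$, with a non-constant map to $X_K$, such that $C$ has an adelic point and $[\Pic^1_C]\in n\,\Sha(K,\Pic^0_C)$.
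\end{corD}

We do not prove Theorem C without the hypothesis on the Albanese torsor. That statement would reduce (E) for all varieties to (E) for curves, hence to the finiteness of Tate--Shafarevich groups. Theorem A is its analogue at each finite level $n$.

The proof of Theorem A reduces to a pencil of curves. We replace the base by a variety $R$ which parametrises the fibres together with an abelian \'etale cover, and we look for a point of $R$ at which the cover has an adelic point. A moving lemma shows that it is enough to solve this problem in the Suslin homology of $R$. Poitou--Tate duality gives a solution away from finitely many auxiliary primes. The error at these primes is then cancelled by explicit symbols in $K_1$ and $K_2$.

The tools are collected in \S\ref{notation}. Pencils of curves are treated in \S\ref{P1} and general fibrations in \S\ref{Pr}. Applications are in \S\ref{appl}.

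\section{Notation and preliminaries}\label{notation}

Throughout, $k$ is a number field, $X_v=X\times_kk_v$, and $G_F$ is the absolute Galois group of a field $F$. For an abelian group $A$, we write $A\{n\}$ for the subgroup of elements killed by a power of $n$. We put $\Z_n=\prod_{\ell\mid n}\Z_\ell$.

A closed point $b$ gives a local cycle $b_v=\sum_{w\mid v}b_w$, whose terms we call the \emph{branches} of $b$. Two local cycles are \emph{close} if their points can be matched so that corresponding points have the same residue field and are close over it. Close cycles on a nice variety have the same class in $\CH_0/n$ \cite[Lemme 1.8]{W}.

Correspondences between nice varieties act on $\CH_0$ and, adjointly, on $\Br$. Both groups are birational invariants. We use without comment the Bertini theorem for sections containing a given finite curvilinear subscheme \cite{KA}.

\subsection{Approximation for zero-cycles}

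An \emph{$n$-adic family} on a nice variety $X$ is a family of elements $z_v\in\varprojlim_j\CH_0(X_v)/n^j$, one for each place, all of the same degree in $\Z_n$. It pairs with $\Br(X)\{n\}$.

\begin{lem}\label{strong}
Let $z_v\in\CH_0(X_v)/n$ be given for all $v$. If every finite subfamily comes from $\CH_0(X)$, then so does the whole family. The same holds with $\CH'_0$ in place of $\CH_0$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be a smooth projective model over $O_{k,S}$, with $n$ invertible, and let $d=\dim X$. For $v\notin S$, the group $\CH_1(\mathcal X_{O_v})/n$ injects into $H^{2d}(\mathcal X_{O_v},\mu_n^{\otimes d})$ by Saito and Sato \cite{SS}. The group $H^{2d}(\mathcal X,\mu_n^{\otimes d})$ is finite. Hence $\CH_0(X)$ has finite image in $\prod_{v\notin S}\CH_0(X_v)/n$.

Choose global classes matching $(z_v)$ on an increasing and exhaustive sequence of finite sets containing $S$. Infinitely many of them have the same image outside $S$, and any one of these works.
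\end{proof}

\subsection{Hilbert subsets}

A \emph{Hilbert subset} of an integral variety is the set of closed points of a dense open subset $U$ above which a given integral finite \'etale cover of $U$ has connected fibre. A finite intersection of Hilbert subsets contains a Hilbert subset. On the base of a fibration, we always take $U$ so small that the fibres above it are nice. We need two facts.

\begin{itemize}
\item[(H1)] A Hilbert subset of an affine space contains all the $k$-points which satisfy suitable congruences at finitely many places. These places may be chosen outside any given finite set. Indeed, by the Chebotarev theorem one can prescribe a Frobenius element in each conjugacy class of the Galois group; compare \cite{Ek}.
\item[(H2)] Let $U$ be smooth, and consider a continuous homomorphism from $\pi_1(U)$ to a finite product of compact $\ell$-adic Lie groups. For $\theta$ in some Hilbert subset, $G_{k(\theta)}$ has the same image as $\pi_1(U)$. This is because the image has an open Frattini subgroup \cite[\S10.6]{Serre}.
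\end{itemize}

\subsection{Suslin homology}

Let $V$ be a smooth variety over a field $F$ of characteristic $0$. The group $h_0(V)$ is the quotient of $Z_0(V)$ by the cycles $\varphi_*\dv(g)$. Here $\varphi:T\to V$ is a morphism from a smooth curve, and $g$ is a rational function equal to $1$ on the boundary $\partial T$ of the smooth compactification $\overline T$; see \cite{Sch}.

This group is covariant in $V$ and compatible with extension of scalars and with norms. It equals $\CH_0(V)$ if $V$ is proper. By Weil reciprocity, the pairing with $\Br(V)$ factors through it.

If $T$ is a geometrically integral affine curve, the degree $0$ part of $h_0(T)$ is the group of $F$-points of the generalised Jacobian with modulus $\partial T$. Finally, by \cite[Theorem 5.1]{MVW}, there is a homomorphism
\begin{equation}\label{milnor}
K_i^M(F)\to h_0(\Gm^i),\qquad \{s_1,\dots,s_i\}\mapsto([s_1]-[1])\times\dots\times([s_i]-[1]).
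\end{equation}

\subsection{Moving lemmas}

A \emph{family of curves} $f:Y\to R$ is a smooth projective morphism whose fibres are geometrically connected curves. If $Y$ has a line bundle of degree $N>0$ on the fibres, then
\begin{equation}\label{mult}
N\,Z_0(R_F)\subset f_*Z_0(Y_F)\quad\text{for every field extension }F.
\end{equation}
In this subsection $k$ has a complex place $v_0$. The first lemma is a form of Salberger's device \cite{Sal} with a condition at the boundary, in the spirit of the groups $\Pic_+$ of \cite{W,HW}.

\begin{lem}\label{curve}
Let $T$ be a smooth geometrically integral affine curve, $t$ a non-constant regular function on $T$, and $f:Y\to T$ a family of curves. Let $c\in Z_0(T)$ and $n\geq1$. Suppose that, for every $v$,
\[
c=\Delta_v+f_*y_v\quad\text{in }h_0(T_v),
\]
where $y_v\in Z_0(Y_v)$ and $\Delta_v$ is a reduced effective cycle, zero for $v_0$ and for almost all $v$.

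Let $\Sigma$ be a sufficiently large finite set of places, not containing $v_0$. There are effective cycles $y'_v$ for $v\in\Sigma$, with $\Delta_v+f_*y_v'$ reduced, such that every Hilbert subset of $T$ contains points $b$ with the following properties.
\begin{enumerate}
\item For $v\in\Sigma$, the cycle $b_v$ is arbitrarily close to $\Delta_v+f_*y'_v$. The branches close to $f_*y_v'$ lift to points of $Y$ whose sum is $y_v$ in $h_0(Y_v)/n$.
\item The point $b$ is integral outside $\Sigma$, and $Y_b$ has a point at every place not above $\Sigma$.
\item $k(b)=\Q(t(b))$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a closed point $P\in Y$. We require $\Sigma$ to contain the infinite places other than $v_0$, the places where $\Delta_v\ne0$, and the places above one further rational prime $p$ totally split in $k$. Outside $\Sigma$, we require $(\overline T,\partial T)$ and $f$ to have good reduction, and $c$ and $P$ to be integral. We also require the residue fields there to be so large that all fibres of the reduction of $f$ have rational points, by the Weil bound.

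For $v\in\Sigma$, choose a smooth geometrically integral affine curve $C_v\subset Y_v$ which dominates $T_v$ and contains the supports of $y_v$ and $P_v$. Let $j$ be large. By Riemann--Roch, the effective divisors equal to $y_v+njP$ in $h_0(C_v)$ form an affine space, on which any subscheme of length $2$ imposes independent conditions. Let $y_v'$ be a general member. Then $\Delta_v+f_*y'_v$ is reduced, and $C_v\to T_v$ is \'etale along $y'_v$. For $v\mid p$, we may also assume that the cycles $t_*f_*y'_v$ on $\A^1_{\Q_p}$ are reduced and pairwise disjoint.

Put $c'=c+njf_*P$ and consider the affine space
\[
\mathbf A=\{g\in H^0(\overline T,\mathcal O(c')):\ g|_{\partial T}=1\}.
\]
For $v\in\Sigma$ we have $\Delta_v+f_*y'_v=c'+\dv(g_v)$ with $g_v\in\mathbf A(k_v)$. For finite $v\notin\Sigma$, the space $\mathbf A$ has $O_v$-points, by Riemann--Roch on the special fibre. Strong approximation off $v_0$ gives $g\in\mathbf A(k)$ close to the $g_v$ and integral outside $\Sigma$. Put $b=c'+\dv(g)$.

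The universal divisor in $\mathbf A\times T$ is an affine bundle over $T$. So the cover defining the Hilbert subset stays integral over it. By (H1) we may choose $g$ so that $b$ is a closed point in the Hilbert subset.

Since $g=1$ on the boundary, $b$ is integral outside $\Sigma$, and (2) follows from Hensel's lemma. For (1), lift the branches to points of $C_v$ close to $y'_v$. Close cycles on $C_v$ agree in $h_0(C_v)/n$, because multiplication by $n$ on the generalised Jacobian is \'etale. Finally, the characteristic polynomial of $t(b)\in k(b)$ over $\Q$ is separable, as one sees over $\Q_p$. This gives (3).
\end{proof}

The second lemma allows a base of any dimension.

\begin{lem}\label{glob}
Let $U\subset\Gm$ be a dense open subset, and $\mathsf{Hil}$ a Hilbert subset defined by an \'etale cover of $U$. Let $R\to U$ be a smooth affine surjective morphism with geometrically connected fibres. Let $f:Y\to R$ be a family of curves, and $p:Y\to X$ a morphism to a nice variety. Let $c\in Z_0(R)$, and suppose that for every $v$ we have $c=f_*y_v$ in $h_0(R_v)$, with $y_v\in Z_0(Y_v)$.

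Let $n\geq1$ and let $S$ be a finite set of places. Then there are $\theta\in\mathsf{Hil}$, a point $b\in R(k(\theta))$ above $\theta$, and an adelic point of $Y_b$ whose components above $v$ add up to $p_*y_v$ in $\CH_0(X_v)/n$, for each $v\in S$.
\end{lem}

\begin{proof}
Let $N$ be as in \eqref{mult}. Enlarge $S$ so that it contains a finite place and all branches of $c$ outside $S$ lift to $Y$. The condition at $v_0$ only concerns degrees, so we may remove $v_0$ from $S$.

\medskip
\emph{Step 1: Globalising the local relations.}
For $v\in S$, write $c-f_*y_v=\sum_i\varphi_{i*}\dv(g_i)$ with $\varphi_i:T_i\to R_v$. As $R$ is affine, we may take the $T_i$ affine.

Let $F$ be the algebraic closure of $k$ in $k_v$. These data are defined over a smooth finitely generated $F$-subalgebra of $k_v$, whose $F$-points are dense in its $k_v$-points. Specialising replaces $y_v$ by a close cycle. We may therefore assume that each $\varphi_i$ comes from a geometrically integral curve over a number field $k_i\supset k$, by completion at a place $w_i$ above $v$.

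Call a divisor on $T_i$ \emph{null} if its class lies in $nN\,h_0(T_i)$. Let $\mathcal N$ be the group generated by the reduced effective null divisors. We claim that $\mathcal N$ contains all null divisors. Let $x$ be a closed point. By Riemann--Roch there are disjoint reduced effective divisors $A$ and $A'$, avoiding $x$ and any given finite set, such that $x+A$ and $A+A'$ are null. So $-x\equiv A$ and $x\equiv A'$ modulo $\mathcal N$. Hence every divisor is congruent modulo $\mathcal N$ to a reduced effective one, and the claim follows.

Write each $\dv(g_i)$ as a signed sum of reduced effective null divisors $\Delta$. By \eqref{mult}, we have $0=\Delta+f_*(ny)$ in $h_0(T_i)$ for some $y$. Apply Lemma \ref{curve} over $k_i$ to the cycle $0$, with this decomposition at $w_i$ and the zero decomposition elsewhere. As complex place, use one above $v_0$. We obtain closed points $b_\Delta$, and we subtract them from $c$ with the corresponding signs.

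The result is a finite list of points $x_j\in R(K_j)$, where the $K_j$ are number fields, with signs $\varepsilon_j$. It has two properties.
\begin{itemize}
\item[-] All the branches outside $S$ lift to $Y$.
\item[-] For $v\in S$, the branches can be taken arbitrarily close to a \emph{fixed} list of points $\xi_{j,w}\in R(K_{j,w})$. There is an equality of cycles $\sum\varepsilon_j\xi_{j,w}=f_*\tilde y_v$, with $p_*\tilde y_v=p_*y_v$ in $\CH_0(X_v)/n$.
\end{itemize}

\medskip
\emph{Step 2: Putting the points on one curve.}
Choose a smooth projective compactification of $R\times\A^1$ with simple normal crossings boundary. Let $a$ be the coordinate on $\A^1$. For $d$ large, let $\mathcal H$ be the variety of tuples of forms of degree $d$ which cut out a smooth curve transversal to the boundary. We identify such a tuple with the affine curve that it defines in $R\times\A^1$.

Fix $v\in S$. Let $P$ run through the closed points of $R_v$ lying under the $\xi_{j,w}$ or under the support of $\tilde y_v$. Let $e_P\geq0$ be the sum of the degrees $[K_{j,w}:k_v(P)]$ over those $\xi_{j,w}$ which lie above $P$. Put
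\[
\Xi_v=\coprod_P\,P\times\Spec k_v[a]/(a^{e_P}).
\]
Choose $T_v^0\in\mathcal H(k_v)$ containing the curvilinear scheme $\Xi_v$ and all the points $(P,0)$.

On any curve $T$ close to $T_v^0$, the point $(P,0)$ deforms to a close point $P'$. The generalised Jacobians form a smooth group scheme over $\mathcal H$, on which multiplication by $nN$ is \'etale. So the local points divisible by $nN$ contain a neighbourhood of the zero section. Consequently, if $T$ is close to $T_v^0$ and $x\in T(K_{j,w})$ is close to $(\xi_{j,w},0)$, then
\begin{equation}\label{cluster}
x=[K_{j,w}:k_v(P)]\,P'\quad\text{in }h_0(T)/nN.
\end{equation}

Choose small elements $a_{j,w}\in K_{j,w}$ such that the $(\xi_{j,w},a_{j,w})$ are distinct closed points with residue fields $K_{j,w}$. Their union is close to $\Xi_v$ in the Hilbert scheme, since above each $P$ it is defined by a monic polynomial close to $a^{e_P}$.

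Only now choose the $x_j$ very close to the $\xi_{j,w}$, and then $a_j\in K_j$ very close to the $a_{j,w}$. The points $(x_j,a_j)$ form a finite $k$-scheme $\Xi$ which is close to $\Xi_v$ for every $v\in S$. For $d$ large, the forms vanishing on subschemes of this length form a vector bundle over the Hilbert scheme. Weak approximation in its fibre at $\Xi$ gives a curve $T\in\mathcal H(k)$ which contains $\Xi$ and is close to every $T_v^0$.

Put $c_T=\sum\varepsilon_j(x_j,a_j)\in Z_0(T)$. For $v\in S$, deform $\tilde y_v$ to a close cycle $y_v^\sharp$ lying above the points $P'$. By \eqref{cluster} and \eqref{mult}, we have $c_T=f_*(y_v^\sharp+ny''_v)$ in $h_0(T_v)$ for some $y''_v$. For $v\notin S$, the cycle $c_T$ lifts to $Y\times_RT$.

By the Lefschetz theorem, $T\to U$ is surjective on geometric fundamental groups. It is thus non-constant, and the cover defining $\mathsf{Hil}$ stays integral over $T$. We conclude by Lemma \ref{curve} applied to $c_T$, with all $\Delta_v=0$ and with $t$ the coordinate of $U$.
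\end{proof}

\subsection{Formal lemma}

We need a version of Harari's formal lemma \cite{Har} for infinite groups of finite exponent.

\begin{lem}\label{formal}
Let $V$ be a dense open subset of a nice variety $X$, and $\mathfrak B$ a subgroup of $\Br(V)[N]$. Let $(z_v)$ be local zero-cycles of degree $\delta$ on $X$, orthogonal to $\Br(X)\cap(\mathfrak B+\Br(k))$. Let $S$ be a finite set of places.

Then there is a family of cycles $z'_v\in Z_0(V_v)$ of degree $\delta$, integral on $V$ for almost all $v$ and orthogonal to $\mathfrak B$, with $z'_v=z_v$ in $\CH_0(X_v)$ for $v\in S$.
\end{lem}

\begin{proof}
Enlarge $S$ so that it contains the infinite places and a finite place, $N$ is invertible in $O_{k,S}$, and there are smooth models $\mathcal V\subset\mathcal X$ with geometrically integral fibres and $\mathcal X$ projective.

Let $v\notin S$, with residue field $\mathbb F_v$. A class in $\Br(V)[N]$ has a residue in $H^1(\mathcal V_{\mathbb F_v},\Z/N)$. Its value on an integral cycle is the value of this residue on the reduction of the cycle. The same holds on $\mathcal X$. Zero-cycles of $\mathcal V_{\mathbb F_v}$ lift to integral cycles. By the Chebotarev and Lang--Weil theorems, those of degree $\delta$ reach every element of degree $\delta$ of the finite group $\pi_1^{\rm ab}(\mathcal V_{\mathbb F_v})/N$.

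So, without changing its pairing with $\Br(X)[N]$, we may assume that $z_v$ is integral on $\mathcal V$ for $v\notin S$. For $v\in S$, move $z_v$ into $V_v$. The family now defines an element $\chi$ of the compact dual $G$ of $(\mathfrak B+\Br(k))/\Br(k)$.

Let $I\subset G$ be the subgroup defined by the families of degree $0$ on $V$ which vanish at $S$ and are integral almost everywhere. Those integral at all $v\notin S$ define a subgroup $I_0$. It is closed, being a continuous image of a product of finite groups. A class of $\mathfrak B$ killed by $I_0$ has constant residue at every $v\notin S$. By purity it lies in $\Br(\mathcal V)[N]+\Br(k)$. Since $\Br(\mathcal V)[N]$ is finite, $I_0$ is open. Hence $I$ is closed.

By \cite[Th\'eor\`eme 2.1.1]{Har}, a class of $\Br(V)$ which is not in $\Br(X)$ takes a nonzero value on $V(k_v)$ for infinitely many $v$. It also takes the value $0$ for almost all $v$. So the annihilator of $I$ lies in $\Br(X)$, and is killed by $\chi$. Therefore $\chi\in I$, and we subtract a family representing it.
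\end{proof}

\subsection{Brauer classes of abelian gerbes}\label{gerbe}

Let $M$ be a finite abelian group killed by $e$, and put $\mu=\bigcup_j\mu_{e^j}$. Consider an extension of profinite groups $1\to M\to\mathcal E\to G\to1$, where $G$ acts on $\mu$. It defines a complex of $G$-modules
\[
\DD=\tau_{[1,2]}R\Gamma(M,\mu),\qquad H^1(\DD)=M^D=\Hom(M,\mu),\qquad H^2(\DD)=\Hom(\ext M,\mu).
\]
There is an exact sequence
\begin{equation}\label{HS}
H^2(G,\mu)\to H^2(\mathcal E,\mu)\to H^2(G,\DD)\to H^3(G,\mu).
\end{equation}
The last group vanishes if $G$ is the absolute Galois group of a number field, or of $k(t)$ \cite[Lemma 2.6]{CTP}. The next lemma is an analogue of Demeio's theorem on the Brauer group of tori \cite{Dem}.

\begin{lem}\label{lift}
Suppose that $G=G_K$ for a number field $K$, and that the extension splits. Then the map $H^2(K,\DD)\to\Hom(\ext M,\mu)^{G_K}$ is surjective.
\end{lem}

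\begin{proof}
Fix a section $x_0$. For an invariant form $\omega$, we must show that its boundary $d\omega\in H^2(K,M^D)$ vanishes.

Let $w$ be a place and $a\in M^{G_{K_w}}$. The form $\omega$ vanishes on the cyclic group $\langle a\rangle$. Restricting to $\langle a\rangle\rtimes G_{K_w}$ therefore gives $a\cup d\omega=0$. By local duality, $d\omega\in\Sha^2(K,M^D)$.

Let $s\in\Sha^1(K,M)$, and let $x$ be the section obtained by twisting $x_0$ by $s$. Each section gives a retraction $R\Gamma(M,\mu)\to\mu$ in the derived category, and conjugate sections give the same retraction. Use $x_0$ to split off $\mu$, and restrict the retraction of $x$ to $\DD$. This gives a class in $H^0(K,R\Hom(\DD,\mu))$. It lifts $\pm s$, and it vanishes at every place because $x$ and $x_0$ are locally conjugate.

For a large finite set $\Sigma$ of places, this class lifts to the compactly supported cohomology of $O_{K,\Sigma}$. Its image $s_c\in H^1_c(O_{K,\Sigma},M)$ is then killed by the boundary map to $H^3_c(O_{K,\Sigma},\ext M)$. This map is adjoint to $d$, so $s_c\cup d\omega=0$. This cup product computes the Poitou--Tate pairing of $\pm s$ with $d\omega$. As that pairing is perfect \cite[I.4]{Milne}, we get $d\omega=0$.
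\end{proof}

\section{Fibrations over $\P^1$}\label{P1}

\subsection{The case where the fibres are curves}

The integer $N$ in the following statement depends only on $n$ and $D$. This will allow an induction on the dimension of the base.

\begin{prop}\label{surface}
Let $\pi:X\to\P^1$ be a fibration with $\dim X=2$, and suppose that $X$ has a line bundle of degree $D>0$ on the fibres. Let $n\geq1$, and put $e=nD$ and $N=2e^2D$. Let $(z_v)$ be an $n$-adic family orthogonal to $\Br(X)[N]\{n\}$.

Then the conclusion of Theorem A holds for every $\mathsf{Hil}$ and every $S$.
\end{prop}

\begin{proof}
Let $t$ be the coordinate on $\P^1$, and put $\mu=\bigcup_j\mu_{e^j}$.

\medskip
\emph{Step 1: First reductions.}
Choose an extension $k_1/k$ of degree $\equiv1\bmod n$ which has a complex place, and over which the cover defining $\mathsf{Hil}$ stays integral. The hypothesis persists over $k_1$, by corestriction. The point $\theta$ constructed below has residue field $\Q(t(\theta))$, by Lemma \ref{curve}(3). So a solution over $k_1$ gives a solution over $k$. We therefore assume that $k$ has a complex place.

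Fix a closed point $P\in X$. Choose actual cycles which are congruent to the $z_v$ modulo the $n$-primary part of $nN\deg P$, and to $0$ modulo its other part. Adding multiples of $nNP$ makes their degrees equal. We may thus assume that the $z_v$ are cycles of the same degree, orthogonal to $\Br(X)[N]$.

\medskip
\emph{Step 2: The variety of covers.}
Let $M=\pi_1^{\rm ab}(X_{\bar\eta})/e\simeq(\Z/e)^{2g}$. The group $\pi_1(X_\eta)$ has a quotient which is an extension of $G_{k(t)}$ by $M$. Dividing by an open normal subgroup which meets $M$ trivially gives an extension of finite groups
\[
1\to M\to E\to\Gamma\to1.
\]
Choose $U\subset\Gm$ over which $\pi$ is smooth and the cover defining $\mathsf{Hil}$ is \'etale. After shrinking $U$, we obtain connected \'etale Galois covers $W\to U$ and $\widetilde X\to X_U$, with groups $\Gamma$ and $E$. Enlarging $\Gamma$, we may assume that the field of constants $k'$ of $W$ contains $\mu_e$, and that there is a point $y_0\in W(k')$.

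Embed $E$ in some $\SL_m(k)$ and put
\[
R=(W\times\SL_m)/E,\qquad Y=(\widetilde X\times\SL_m)/E.
\]
The fibres of $R\to U$ are homogeneous spaces of $\SL_m$ with geometric stabiliser $M$. The map $f:Y\to R$ is a family of curves, and $p:Y\to X_U$ is an $\SL_m$-torsor.

Let $F$ be a field and $\theta\in U(F)$. The $\SL_m(F)$-orbits in $R_\theta(F)$ correspond to the sections of $E\times_\Gamma G_F\to G_F$, up to conjugation by $M$. A point of $X_\theta(F)$ also defines such a section. It lifts to $Y_b(F)$ for every $b$ in the corresponding orbit.

We claim that if $\theta$ is a closed point and $b\in R_\theta(k(\theta))$, then $\Br(X_\theta)[n]$ becomes constant on $Y_b$. Let $J$ be the Jacobian of $X_\theta$. The map $H^1(k(\theta),J)\to H^1(k(\theta),\Pic X_{\bar\theta})$ is onto, and its kernel is killed by $D$. So the image of $\Br(X_\theta)[n]$ in the latter group comes from $H^1(k(\theta),J[e])$. Geometrically, $Y_b$ is the maximal abelian \'etale cover of exponent $e$, so $J[e]$ dies in its Picard group. This proves the claim.

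By Lemma \ref{glob}, it is now enough to find $c\in Z_0(R)$ and $y_v\in Z_0(Y_v)$ such that
\begin{equation}\label{goal}
c=f_*y_v\ \text{in }h_0(R_v)\ \text{for all }v,\qquad p_*y_v=z_v\ \text{in }\CH_0(X_v)/n\ \text{for }v\in S.
\end{equation}
Put $A_v=h_0(R_v)/f_*h_0(Y_v)$. By \eqref{mult}, all these groups are killed by one integer $N_0$.

Enlarge $S$ so that it contains the infinite places and those dividing $e$, and so that $\pi|_{X_U}$, the two covers and $y_0$ have good reduction outside $S$. By the Weil bound and Hensel's lemma, we may also assume the following.

\smallskip
\noindent$(\ast)$ At a place outside $S$, a local point of $R$ lifts to $Y$ if its image in $U$ is integral and its section is unramified.

\medskip
\emph{Step 3: Symbols.}
Write $M=\bigoplus_iM_i$, with $M_i\simeq\mu_e$ over $k'$. By diagonalisation, $M\to\SL_m$ extends to a homomorphism $\Gm^{2g}\to\SL_m$ over $k'$. Identifying $\Gm^{2g}/M$ with $\Gm^{2g}$, we get a morphism
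\[
\Phi:W\times_{k'}\Gm^{2g}\to R.
\]
The section attached to $\Phi(y,s)$ is the Kummer class $a\in H^1(F,M)$ of $s$. Points of one orbit have the same class in $h_0(R_F)$, because $\SL_m(F)$ is generated by elementary matrices. So the class of $\Phi(y,s)$ depends only on $y$ and $a$. We denote it by $\langle y,a\rangle$. By the definition of $R$,
\begin{equation}\label{equiv}
\langle\gamma y,\gamma a\rangle=\langle y,a\rangle\qquad(\gamma\in\Gamma).
\end{equation}

For each nonempty set $I$ of coordinates, \eqref{milnor} and $\Phi(y_0,\cdot)$ give a map $K^M_{|I|}(F)\to h_0(R_F)$, for every field $F\supset k'$. This map is killed by $e$, since $\langle y_0,a\rangle$ depends on $s$ only modulo $e$-th powers. Recall that $K_2^M(F)/e=H^2(F,\mu_e^{\otimes2})$. The sets with $|I|=1$ and $|I|=2$ thus give homomorphisms, natural in $F$,
\[
\phi_1:H^1(F,M)\to h_0(R_F),\qquad\phi_2:H^2(F,\ext M)\to h_0(R_F).
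\]
For $a$ with components $a_i\in H^1(F,M_i)$, put $\vartheta(a)=\sum_{i<j}a_i\cup a_j\in H^2(F,\ext M)$. Then $\vartheta(a+a')-\vartheta(a)-\vartheta(a')=a\cup a'$.

Let $F$ be a completion of $k'$ at a place outside $S$. Since $K_i^M(F)/e=0$ for $i\geq3$, we have
\begin{equation}\label{expand}
\langle y_0,a\rangle=\langle y_0,0\rangle+\phi_1(a)+\phi_2(\vartheta(a)).
\end{equation}
If $a$ is unramified then $\vartheta(a)=0$, so $\phi_1(a)$ comes from $Y$ by $(\ast)$. Local duality identifies $H^2(F,\ext M)$ with the fixed $\Gamma$-module
\[
\Theta=\Hom(\Hom(\ext M,\mu_e),\Q/\Z).
\]

\medskip
\emph{Step 4: Errors which can be cancelled.}
Choose a connected \'etale Galois cover $W'\to U$ which splits the following two covers.
\begin{itemize}
\item[-] The pull-back, along $y\mapsto y-y_0$, of multiplication by $N_0$ on the generalised Jacobian of $W$.
\item[-] The ray class field of $k'$ for a modulus supported above $S$, so large that the elements congruent to $1$ are $e$-th powers at all places above $S$.
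\end{itemize}
For $q\notin S$, call $y\in W(k_q)$ \emph{special} if its image in $U$ splits completely in $W'$. Such a point determines a prime $\mathfrak q$ of $k'$ with $k'_{\mathfrak q}=k_q$. We have $\mathfrak q=(\varpi_{\mathfrak q})$, where $\varpi_{\mathfrak q}$ is an $e$-th power above $S$. Moreover $y-y_0$ is divisible by $N_0$ in $h_0(W\otimes_{k'}k'_{\mathfrak q})$. By \eqref{expand} and $(\ast)$,
\begin{equation}\label{special}
\langle y,a\rangle=\phi_1^{\mathfrak q}(a)+\phi_2^{\mathfrak q}(\vartheta(a))\quad\text{in }A_q,
\end{equation}
where the superscript indicates the completion used.

\smallskip
\noindent\textbf{Claim.} \emph{Let $y_i\in W(k_{q_i})$, $1\leq i\leq h$, be special points, and let $a_i\in H^1(k_{q_i},M)$. Suppose that $\sum_i\vartheta(a_i)=0$ in the coinvariants $\Theta_\Gamma$. Then there is $c_1\in h_0(R)$ which vanishes in $h_0(R_v)$ for $v\in S$, and whose image in $\prod_{v\notin S}A_v$ is $\sum_i\langle y_i,a_i\rangle$.}
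\smallskip

We may assume $h\geq1$. Let $\mathfrak q_i$ be the prime attached to $y_i$. Up to an unramified class, $a_i=u_i\cup\varpi_{\mathfrak q_i}$ with $u_i\in M(-1)$. Put $\alpha=\sum_iu_i\cup\varpi_{\mathfrak q_i}\in H^1(k',M)$. Then $N_{k'/k}\phi_1(\alpha)$ vanishes at $S$, and its image outside $S$ is $\sum_i\phi_1^{\mathfrak q_i}(a_i)$.

Now let $y$ be special. By \eqref{special},
\[
\langle y,a+a'\rangle-\langle y,a\rangle-\langle y,a'\rangle=\phi_2^{\mathfrak q}(a\cup a')\quad\text{in }A_q.
\]
The cup products $a\cup a'$ generate $\Theta$. The point $\gamma y$ is special as well; let $\mathfrak q_\gamma$ be its prime. Then \eqref{equiv} gives
\[
\phi_2^{\mathfrak q_\gamma}(\gamma\xi)-\phi_2^{\mathfrak q}(\xi)=0\quad\text{in }A_q\qquad(\xi\in\Theta,\ \gamma\in\Gamma).
\]
By hypothesis, $\sum_i\vartheta(a_i)$ is a sum of elements $\gamma\xi-\xi$. Using these relations with $y=y_1$, we can write
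\[
\sum_i\phi_2^{\mathfrak q_i}(\vartheta(a_i))=\sum_{\mathfrak q}\phi_2^{\mathfrak q}(\xi_{\mathfrak q}),\qquad\text{with }\sum_{\mathfrak q}\xi_{\mathfrak q}=0\text{ in }\Theta.
\]
Over $k'$, the module $\ext M$ is a sum of copies of $\mu_e$. By class field theory there is $\kappa\in H^2(k',\ext M)$ with local components $\xi_{\mathfrak q}$, and trivial at all other places. The class $c_1=N_{k'/k}(\phi_1(\alpha)+\phi_2(\kappa))$ proves the claim.

\medskip
\emph{Step 5: A finite group of Brauer classes.}
Put $\Pi=\Gal(k(W')(\mu)/k(t))$. Let $\DD$ be the complex attached in \S\ref{gerbe} to $E\times_\Gamma\Pi$. The group $\Pi$ has an open subgroup isomorphic to $\Z_e$, so $H^2(\Pi,\DD)$ is finite. It is killed by $e^2$.

By \eqref{HS}, the inflation to $G_{k(t)}$ of each element of $H^2(\Pi,\DD)$ lifts to $H^2(E\times_\Gamma G_{k(t)},\mu)$. Choose such lifts, and spread them out, as lifts, over a dense open subset $U'\subset U$. Pulling them back to $X_{U'}$ gives generators of a finite subgroup $B\subset\Br(X_{U'})$, with $e^2B\subset\pi^*\Br(k(t))$.

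\medskip
\emph{Step 6: A first fibre.}
Let $n'$ be a multiple of $n$ which kills $B$, and put $\mathfrak B=B+\pi^*(\Br(U')[n'D])$.

Let $\beta\in\Br(X)\cap(\mathfrak B+\Br(k))$, and write $e^2\beta=\pi^*\beta_0$. Restricting to a horizontal divisor of degree $D$ and corestricting shows that $D\beta_0\in\Br(\P^1)=\Br(k)$. As $2\Br(k)$ is divisible, we get $\beta\in\Br(X)[N]+\Br(k)$. By Lemma \ref{formal}, we may assume that the $z_v$ lie on $X_{U'}$, are almost all integral there, and are orthogonal to $\mathfrak B$.

Write $U'=\A^1\setminus\{m_1,\dots,m_l\}$. Sending the divisor of a monic polynomial to its degree and its values at the $m_i$ gives an isomorphism
\[
h_0(U'_F)\simeq\Z\times\prod_i(k(m_i)\otimes_kF)^*.
\]
So $(\pi_*z_v)$ defines an id\`ele of each $k(m_i)$. The family is orthogonal to the classes $\mathrm{cores}_{k(m_i)/k}(\chi,t-m_i)$ with $n'D\chi=0$. By class field theory, these id\`eles are principal modulo $n'D$-th powers. Hence there is $c_0\in Z_0(U')$ with $c_0-\pi_*z_v\in n'D\,h_0(U'_v)$ for all $v$. By \eqref{mult}, we have $c_0=\pi_*(z_v+n'z_v'')$ in $h_0(U'_v)$ for some $z''_v$.

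Apply Lemma \ref{curve} to $X_{U'}\to U'$ with the modulus $n'$, and use (H2). We obtain a closed point $\theta_0\in U'$ with residue field $K$, such that $G_K\to\Pi$ is onto. We also obtain an adelic point $(x^0_w)$ of $X_{\theta_0}$ with
\begin{equation}\label{first}
\sum_{w\mid v}x_w^0=z_v\ \text{in }\CH_0(X_v)/n\quad(v\in S),\qquad(x^0_w)\perp B.
\end{equation}
Indeed, for $v$ in the set $\Sigma$ of the lemma, the two cycles agree in $h_0(X_{U',v})/n'$. For $\Sigma$ large, both pair trivially with $B$ at the other places. At the excluded complex place only the degree matters.

\medskip
\emph{Step 7: Brauer classes above $\theta_0$.}
Put $\mathcal E=E\times_\Gamma G_K$. By \eqref{HS}, the group $H^2(K,\DD)$ is $H^2(\mathcal E,\mu)$ modulo constants. Evaluation at the local sections $x_w^0$ gives a homomorphism
\[
\psi:H^2(K,\DD)\to\Q/\Z,\qquad\psi(\beta)=\sum_w\inv_w\beta(x_w^0).
\]
Let $L/K$ be the fibre of $W'$ at $\theta_0$. It is a field, and $\mathcal E$ contains $M\times G_L$. Let $\iota\in H^1(M\times G_L,M)$ be the first projection. Modulo constants, the restriction of $\beta$ to $M\times G_L$ is uniquely of the form
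\[
\lambda(\beta)\cup\iota+\omega_\beta(\vartheta(\iota)),\qquad\lambda(\beta)\in\Hom(G_L,M^D),\quad\omega_\beta\in\Hom(\ext M,\mu_e)^\Gamma.
\]

We claim that $\psi$ vanishes on $\ker\lambda$. Let $G_\infty$ be the kernel of $G_K\to\Pi$. The cone of $\DD\to R\Gamma(G_\infty,\DD)$ has no cohomology below degree $2$, and its cohomology in degree $2$ is $H^1(G_\infty,M^D)$. So the sequence
\[
H^2(\Pi,\DD)\to H^2(K,\DD)\to H^1(G_\infty,M^D)
\]
is exact. The second map sends $\beta$ to $\lambda(\beta)|_{G_\infty}$. An element of $\ker\lambda$ therefore comes from $H^2(\Pi,\DD)$, and $\psi$ kills it by \eqref{first}.

In particular, $\psi$ kills $\Sha^1(K,M^D)$. This is the group of everywhere locally constant Brauer classes of $R_{\theta_0}$, modulo constants. For homogeneous spaces of $\SL_m$ with abelian stabiliser, these classes give the only obstruction to the Hasse principle \cite[Theorem 2.2]{Bor}. Thus $R_{\theta_0}(K)\ne\emptyset$, and $\mathcal E$ has a section $x^*$.

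\medskip
\emph{Step 8: A section with controlled ramification.}
Let $\Sigma_K$ be a finite set of places of $K$ containing those above $S$. We require that, outside $\Sigma_K$, the point $\theta_0$ be integral on $U$, and that $L/K$ and $x^*$ be unramified. Let $\mathcal B$ be the image of $H^2(O_{K,\Sigma_K},\DD)$ in $H^2(K,\DD)$. It is finite. By Lemma \ref{lift}, after enlarging $\Sigma_K$, the forms $\omega_\beta$ with $\beta\in\mathcal B$ exhaust $\Hom(\ext M,\mu_e)^\Gamma$.

Represent the elements of $\mathcal B$ by classes unramified outside $\Sigma_K$. At places outside $\Sigma_K$, they vanish on unramified sections, and in particular on $x_w^0$.

Let $\mathfrak P$ be a prime of $L$ outside $\Sigma_K$, with completion $k_q$. It gives a special point of $W$, and it identifies the local sections with $H^1(k_q,M)$. For such a section $a$, with residue $\partial a\in M(-1)$, we have
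\begin{equation}\label{eval}
\inv\beta(a)=\big(\lambda(\beta)(\mathrm{Frob}_{\mathfrak P}),\partial a\big)+\omega_\beta(\vartheta(a)).
\end{equation}
Here $(\cdot,\cdot)$ is the perfect pairing $M^D\times M(-1)\to\Q/\Z$, with the appropriate sign.

By Step 7, $\psi|_{\mathcal B}$ factors through the finite group $\lambda(\mathcal B)\subset\Hom(G_L,M^D)$. Every character of that group is a sum of characters $\lambda\mapsto(\lambda(\sigma),u)$, with $\sigma\in G_L$ and $u\in M(-1)$. By the Chebotarev theorem, there are primes $\mathfrak P_i$ as above, over distinct primes $q_i$, and elements $u_i\in M(-1)$, such that
\begin{equation}\label{balance}
\psi(\beta)+\sum_i\big(\lambda(\beta)(\mathrm{Frob}_{\mathfrak P_i}),u_i\big)=0\qquad(\beta\in\mathcal B).
\end{equation}

Use $x^*$ to identify sections with classes in $H^1(\cdot,M)$. Consider the Poitou--Tate exact sequence
\[
H^1(K,M)\to\bigoplus_{w\in\Sigma_K}H^1(K_w,M)\oplus\bigoplus_{w\notin\Sigma_K}\frac{H^1(K_w,M)}{H^1_{\rm nr}(K_w,M)}\to H^1(O_{K,\Sigma_K},M^D)^\vee.
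\]
Apply \eqref{balance} to the classes $\beta$ coming from $H^1(O_{K,\Sigma_K},M^D)$. It shows that there is a global section $x$ with the following local behaviour. It is conjugate to $x^0_w$ for $w\in\Sigma_K$. At the prime of $K$ below $\mathfrak P_i$, it is a class $a_i$ with residue $u_i$. It is unramified everywhere else.

Now apply the reciprocity law to $\beta(x)\in\Br(K)$, for all $\beta\in\mathcal B$. With \eqref{eval} and \eqref{balance}, it gives $\sum_i\omega_\beta(\vartheta(a_i))=0$. Hence $\sum_i\vartheta(a_i)=0$ in $\Theta_\Gamma$.

\medskip
\emph{Step 9: Conclusion.}
Let $b_0\in R_{\theta_0}(K)$ be a point with section $x$. At $w\in\Sigma_K$, it lifts to a point of $Y$ above $x_w^0$. At the prime below $\mathfrak P_i$, its class is $\langle y_i,a_i\rangle$ with $y_i$ special. At all other places it lifts to $Y$, by $(\ast)$.

Let $c_1$ be given by the claim of Step 4. By \eqref{first}, the class $c=b_0-c_1$ satisfies \eqref{goal}.
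\end{proof}

\subsection{Remarks on this section}

\begin{rem}
The degenerate fibres never enter the proof. The points given by Lemma \ref{curve} are integral on the smooth locus outside a finite set of places, and their branches inside that set are prescribed. This is why multiple fibres cause no difficulty. In exchange, one needs orthogonality to an infinite group, which Lemma \ref{formal} provides.
\end{rem}

\begin{rem}
The first fibre $X_{\theta_0}$ need not satisfy the conclusion. The term $\psi$ in \eqref{balance} may be nonzero on classes which come from the class group of $L$, and we have no control over that group. The purpose of Steps 4 and 9 is to remove this obstruction by moving to another fibre.
\end{rem}

\section{Fibrations over $\P^r$}\label{Pr}

\subsection{The case of arbitrary fibres}

Two lemmas reduce us to fibres of dimension $1$.

\begin{lem}\label{carrier}
Let $(z_v)$ be an $n$-adic family on a nice variety $X$ of positive dimension, and $S$ a finite set of places. There are a smooth closed subscheme $Z\subset X$ of dimension at most $1$, and elements $z_v'\in Z_0(Z_v)\otimes\Z_n$, with the following properties. For all $v$, the elements $z_v$ and $z'_v$ have the same degree and the same pairing with $\Br(X_v)\{n\}$. For $v\in S$, they agree in $\CH_0(X_v)/n$.
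\end{lem}

\begin{proof}
Let $C\subset X$ be a smooth complete intersection curve. Enlarge $S$ so that it contains the infinite places and those dividing $n$, and so that $C\subset X$ reduces to a smooth complete intersection in a smooth variety outside $S$.

For $v\notin S$, the degree and the pairing depend only on the class of the reduction in the $n$-primary part of $\pi_1^{\rm ab}(X_{\mathbb F_v})$. By the Lefschetz theorem and class field theory for $C_{\mathbb F_v}$, the group $Z_0(C_v)\otimes\Z_n$ surjects onto it.

For $v\in S$, let $I$ be the image of $\varprojlim\CH_0(X_v)/n^j$ in $\Z_n\times\Hom(\Br(X_v)\{n\},\Q/\Z)$. It is a finitely generated $\Z_n$-module, since $\Br(X_v)[n]$ is finite. Let $Z^{\rm alg}$ be the group of cycles on $X_v$ supported at points algebraic over $k$. By density, it surjects onto $\CH_0(X_v)/n$. By Nakayama's lemma, $Z^{\rm alg}\otimes\Z_n$ surjects onto $I$. Write $z_v=a+nb$ with $a\in Z^{\rm alg}$, and replace $b$ by an element of $Z^{\rm alg}\otimes\Z_n$ with the same image in $I$.

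We take for $Z$ the union of $C$ and of the finitely many closed points of $X$ which have been used.
\end{proof}

\begin{lem}\label{cut}
Let $X$ be nice of dimension at least $3$, and let $Z\subset X$ be smooth of dimension at most $1$. The blow-up $X'$ of $X$ along $Z$ contains a smooth ample divisor $X_1$ such that $Z\to X$ lifts to $X_1$ and $\Br(X)\{n\}\to\Br(X_1)\{n\}$ is surjective.
\end{lem}

\begin{proof}
Take a very ample system $|dH-\mathsf E|$, where $H$ is ample on $X$ and $\mathsf E$ is the exceptional divisor. Above each generic point of $Z$, the divisor $\mathsf E$ is a projective space of positive dimension, and every member $X_1$ contains a hyperplane of it. So $Z\to X$ lifts to $X_1$, by properness.

Put $\mu=\bigcup_j\mu_{n^j}$. For $X_1$ smooth, the map $H^i(\overline{X'},\mu)\to H^i(\overline{X_1},\mu)$ is bijective for $i\leq1$ and injective for $i=2$. By the Hochschild--Serre spectral sequence, it suffices to make it bijective on $G_k$-invariants for $i=2$. If $\dim X\geq4$, the map itself is bijective.

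Let $\dim X=3$. By (H2), choose $X_1$ so that the image of $G_k$ in $\operatorname{Aut}H^2(\overline{X_1},\mu)$ contains the geometric monodromy group. Over $\mathbb C$, an invariant class is a monodromy-invariant homomorphism $\varphi:H_2(X_1,\Z)\to\mu$. By the Picard--Lefschetz formula, $(a\cdot\delta)\varphi(\delta)=0$ for every class $a$ and every vanishing cycle $\delta$. As $\delta^2=-2$, the class $\delta$ is primitive modulo torsion, so $a\cdot\delta=1$ for some $a$. Hence $\varphi(\delta)=0$. The vanishing cycles generate the kernel of the surjection $H_2(X_1,\Z)\to H_2(X',\Z)$ \cite{Lam}. Thus $\varphi$ comes from $X'$.
\end{proof}

\begin{thm}\label{main}
Let $\pi:X\to\P^r$ be a fibration, $\mathsf{Hil}$ a Hilbert subset, $n\geq1$, and $S$ a finite set of places. Let $(z_v)$ be an $n$-adic family orthogonal to $\Br(X)\{n\}$.

Then there are $\theta\in\mathsf{Hil}$ and an adelic point $(x_w)$ of $X_\theta$, orthogonal to $\Br(X_\theta)[n]$, such that $\sum_{w\mid v}x_w=z_v$ in $\CH_0(X_v)/n$ for all $v\in S$.
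\end{thm}

\begin{proof}
\emph{Step 1: Reduction to curves.}
If $\dim X_\eta=0$, replace $X$ by $X\times\P^1$. If $\dim X_\eta\geq2$, use Lemma \ref{carrier} to put the family on $Z$, and lift it to the variety $X_1$ of Lemma \ref{cut}. The lift is orthogonal to $\Br(X_1)\{n\}$. The generic fibre of $X_1\to\P^r$ is a smooth ample divisor in a nice variety of dimension at least $2$, so $X_1\to\P^r$ is a fibration. The theorem for $X_1$ implies the theorem for $X$. Repeating this, we may assume that $\dim X_\eta=1$.

\medskip
\emph{Step 2: Induction on $r$.}
For $r=1$, apply Proposition \ref{surface}. Let $r\geq2$. After birational modifications, which are isomorphisms over a dense open subset of the base, we may replace the base by $\P^{r-1}\times\P^1$. Let $D$ be the degree of an ample line bundle on $X_\eta$, and let $N$ be as in Proposition \ref{surface}.

For $s$ in a suitable Hilbert subset of $\P^{r-1}$, the map $X_s\to\P^1_{k(s)}$ is a fibration, and the cover defining $\mathsf{Hil}$ stays integral over $\P^1_{k(s)}$. To obtain the last property, use the Stein factorisation of that cover over $\P^{r-1}$.

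Choose $j\geq1$ such that $n^j$ is divisible by the $n$-primary part of $N$. Apply the induction hypothesis to $X\to\P^{r-1}$ and to $n^j$. It gives such a point $s$ and an adelic point of $X_s$ orthogonal to $\Br(X_s)[n^j]$. Apply Proposition \ref{surface} to this adelic point, over $k(s)$, with the places above $S$.
\end{proof}

\subsection{The case of an obstruction of bounded order}\label{bounded}

\begin{proof}[Proof of Theorem B]
Let $P\in X$ be a closed point, and $S$ a nonempty finite set of places. Apply Theorem \ref{main} with the integer $mn\deg P$. The hypothesis on $X_\theta$ gives a zero-cycle on $X$, of degree $\deg\theta\equiv1\bmod m\deg P$, which is congruent to $z_v$ modulo $m$ for $v\in S$. Subtracting a multiple of $mP$ makes its degree $1$. The proof of Lemma \ref{strong}, applied to these cycles, selects one which works at all places.
\end{proof}

\subsection{The case of regular fibres}

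When $H^2(\mathcal O)\neq0$, the Brauer group is not known in general to be finite modulo constants. The next lemma makes this irrelevant.

\begin{lem}\label{regular}
Let $V$ be a nice variety over a number field $K$, with $H^1(V,\mathcal O)=0$, and let $\ell$ be a prime. Put $H^i=H^i(\overline V,\Q_\ell/\Z_\ell(1))$.
\begin{enumerate}
\item There is an integer $c$, depending only on the abstract groups $H^1$ and $(H^2)^{G_K}$, such that $\ell^c\Br(V)\{\ell\}$ is divisible.
\item The maximal divisible subgroup of $\Br(V)\{\ell\}$ is orthogonal to every $\ell$-adic family.
\end{enumerate}
Hence an $\ell$-adic family orthogonal to $\Br(V)[\ell^c]$ is orthogonal to $\Br(V)\{\ell\}$.
\end{lem}

\begin{proof}
(1) The group $\Br(V)\{\ell\}$ is a quotient of $H^2(V,\Q_\ell/\Z_\ell(1))$. The Hochschild--Serre filtration of the latter has three graded pieces: a quotient of $\Br(K)\{\ell\}$, the group $H^1(K,H^1)$, and the kernel of $(H^2)^{G_K}\to H^2(K,H^1)$. The group $H^1$ is finite, $(H^2)^{G_K}$ is of cofinite type, and $2\Br(K)$ is divisible. So each piece becomes divisible after multiplication by a power of $\ell$ bounded as stated. This property passes to extensions, with the exponents adding up.

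(2) Let $P\in V$ be a closed point and $z$ a family. The family $(\deg P)z-(\deg z)P$ has degree $0$. A homomorphism of finite order on a divisible group is zero. So it suffices to treat local cycles of degree $0$, over a $p$-adic completion $F$.

A divisible class lifts to $\varprojlim H^2(V,\mu_{\ell^j})$. It is thus enough to show that every $\beta\in H^2(V_F,\Q_\ell(1))$ pairs to zero, in $H^2(F,\Q_\ell(1))=\Q_\ell$, with every cycle of degree $0$.

Put the cycle on a nice curve $C\subset V_F$, with Jacobian $J$. Subtracting a multiple of an ample class, we may assume that $\beta$ has degree $0$ on $\overline C$. The pairing is then the cup product of a Kummer class with the class $\xi\in H^1(F,V_\ell J)$ defined by $\beta|_C$. If $p\neq\ell$, the Kummer class is zero.

Let $p=\ell$. Since $H^1(\overline V,\Q_\ell)=0$, there is an exact sequence, with coefficients in $\Q_\ell(1)$,
\[
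0\to H^1(\overline C)\to H^2_c(\overline V\setminus\overline C)\to\ker\big(H^2(\overline V)\to H^2(\overline C)\big)\to0.
\]
Up to sign, $\xi$ is the boundary of the geometric class of $\beta$. The middle term is a de Rham representation \cite{Kis}, so $\xi\in H^1_g(F,V_\ell J)$. By \cite[Example 3.11]{BK}, this subspace is spanned by the Kummer classes. It is isotropic, by Tate duality.
\end{proof}

\begin{cor}\label{full}
If $H^1(X_\eta,\mathcal O)=0$, the adelic point of Theorem \ref{main} can be chosen orthogonal to $\Br(X_\theta)\{n\}$.
\end{cor}

\begin{proof}
By (H2), for each $\ell\mid n$, the groups in Lemma \ref{regular}(1) are the same for all fibres above a smaller Hilbert subset. Apply Theorem \ref{main} with a large power of $n$.
\end{proof}

\subsection{The case of a retract rational Albanese torsor}\label{albanese}

We make the fibres regular by passing to symmetric powers.

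\begin{lem}\label{sym}
Let $V$ be a nice complex variety with Albanese map $V\to A$. For $s$ large, the general fibre of the sum map $\Sym^sV\to A$ is integral, and its smooth projective models have $H^1(\mathcal O)=0$.
\end{lem}

\begin{proof}
Let $q=\dim A$ and let $\sigma:V^s\to A$ be the sum map. At a critical point $(x_1,\dots,x_s)$, some nonzero $1$-form on $V$ vanishes at every $x_i$. So the critical locus has codimension at least $s-q+1$. For $s$ large, $\sigma$ is therefore flat, and its fibres are local complete intersections which are smooth in codimension $2$. Its Stein factorisation is \'etale over $A$, and is trivial because $\pi_1(V)\to\pi_1(A)$ is onto.

Restrict $\sigma$ to a small disc meeting the discriminant only at its centre. The total space is a local complete intersection. So the complex of vanishing cycles, shifted by the dimension of the fibres, is perverse \cite[\S6.1]{Dim}. It is supported on the singular locus, hence has no cohomology in degrees $\leq1$. Thus $R^1\sigma_*\Q$ has trivial local monodromy, and its monodromy factors through $\pi_1(A)$. Being abelian, the monodromy group is finite \cite[4.2.9]{Del}.

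Let $A'\to A$ be an isogeny which kills it, and let $F$ be a general fibre. By the theorem of the fixed part \cite[4.1.1]{Del}, $H^1(V^s\times_AA',\mathbb C)$ surjects onto $H^1(F,\mathbb C)$. For $s\geq2$, the K\"unneth formula shows that the nontrivial characters of $\Gal(A'/A)$ contribute nothing to the first group. So $H^1(V^s,\mathbb C)\to H^1(F,\mathbb C)$ is onto.

The $\mathfrak S_s$-invariants of $H^1(V^s,\mathbb C)$ come from $A$, and so vanish on $F$. Hence $F$ has no nonzero invariant $1$-form.
\end{proof}

\begin{proof}[Proof of Theorem C]
\emph{Step 1: A fibration with regular fibres.}
Let $\mathcal P$ be the total space of $\Alb^1(X_\eta)$. A morphism from $X$ to a torsor under an abelian variety factors rationally through the unirational variety $\mathcal P$. So $H^1(X,\mathcal O)=0$.

Suppose first that $\dim X_\eta>0$. Choose a reduced effective zero-cycle $\zeta$ on $X_\eta$ of large degree $s-1$. We may take $s-1$ divisible by any given integer. Subtracting $\zeta$ gives a map $\Sym^sX_\eta\to\Alb^1(X_\eta)$. Spread it out to a morphism of $k$-varieties $Z_0\to\mathcal P$.

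After shrinking $\mathcal P$, there is an open subset $O\subset\P^m$ and a morphism $O\to\mathcal P$ with a section. Its generic fibre is smooth and connected and has a rational point, so it is geometrically integral. Let $Z\to\P^m$ be a nice model of $Z_0\times_{\mathcal P}O$. By Lemma \ref{sym}, it is a fibration whose generic fibre has $H^1(\mathcal O)=0$.

The map $x\mapsto x+\zeta$, followed by the section, defines a correspondence $\alpha$ of degree $1$ from $X$ to $Z$. The universal cycle defines a correspondence $\beta$ of degree $s$ from $Z$ to $X$. As $\CH_0(\P^r_F)=\Z$, there is $z_1\in\CH_0(X)$ such that
\[
\beta\alpha(z)=z+(\deg z)z_1\qquad\text{for every field $F\supset k$ and every }z\in\CH_0(X_F).
\]
If $\dim X_\eta=0$, take $Z=X$, $s=1$, $z_1=0$ and $\alpha=\beta=\mathrm{id}$.

For $a$ in a suitable Hilbert subset of $\P^m$, the image $\theta\in\P^r$ of $a$ lies in $\mathsf{Hil}$, and $\beta$ restricts to a correspondence from $Z_a$ to $X_\theta\otimes_{k(\theta)}k(a)$. Let $z$ be an $n$-adic family orthogonal to $\Br(X)\{n\}$, and $S$ a nonempty finite set of places. Apply Corollary \ref{full} to $\alpha(z)$, and push the resulting adelic point forward by $\beta$. We obtain the following.

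\smallskip
\noindent$(\ast\ast)$ There are $a$ and $\theta\in\mathsf{Hil}$ as above, with $[k(a):k]\equiv\deg z\bmod n$, and a family $(y_w)$ of local cycles of degree $s[k(a):k(\theta)]$ on $X_\theta$. This family is orthogonal to $\Br(X_\theta)\{n\}$, and $\sum_{w\mid v}y_w\equiv z_v+(\deg z)z_1$ modulo $n$ for $v\in S$.

\medskip
\emph{Step 2: Proof of (i).}
Let $z$ have degree $1$. Let $D$ be the degree of a closed point of $X_\eta$, so that every smooth fibre has a zero-cycle $Q$ of degree $D$. Take $n$ divisible by $2D$ and by the degree of some closed point of $X$. Take $s\equiv1\bmod n$. In $(\ast\ast)$, both $\deg\theta$ and $\deg y_w$ are then prime to $n$. Combining $(y_w)$ with $Q$, we may assume that $\deg y_w=1$.

Let $\nu\in\widehat\Z$ have component $0$ at the primes dividing $n$, and $1/D$ at the others. For $w$ finite, the cycle $Q-Dy_w$ lies on a nice curve over $k(\theta)_w$, whose group of divisor classes of degree $0$ is profinite. So
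\[
y'_w=y_w+\nu(Q-Dy_w)
\]
is the class of an actual zero-cycle of degree $1$. For $w$ infinite, put $y'_w=y_w$.

The family $(y'_w)$ pairs like $(y_w)$ with $\Br(X_\theta)\{n\}$, and like the global class $Q/D$ with the classes of order prime to $n$. It is thus orthogonal to $\Br(X_\theta)$. By hypothesis, $X_\theta$ has a zero-cycle of degree $1$. So $X$ has one of degree prime to $n$, and hence one of degree $1$.

\medskip
\emph{Step 3: Proof of (ii).}
We treat one prime $\ell$ at a time. Let $G\to\mathcal L$ be the $\ell$-primary part of the first map of (E). Let $\mathcal L^0\subset\mathcal L$ be the annihilator of $\Br(X)\{\ell\}$. An element $z\in\mathcal L^0$ is orthogonal to the constant classes, so it lifts to an $\ell$-adic family. By $(\ast\ast)$, the property (E) for $X_\theta$, and Lemma \ref{strong}, we have
\[
\mathcal L^0\subset G+\ell^j\mathcal L\quad\text{for every }j.
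\]

It remains to pass to the limit; compare \cite{Liang13,Bal} for the case of finite Brauer group modulo constants. Let $P\in X$ be a closed point of degree $d$, and let $\ell^b$ be the exact power of $\ell$ dividing $2d$. Let $c$ be given by Lemma \ref{regular} for $X$, and put $j=b+c+1$.

For $z\in\mathcal L^0$, write $z=g+\ell^jy$ with $g\in G$. The element $y$ has the same degree $\delta\in\Z_\ell$ at all finite places. So $y'=2(dy-\delta P)$ has degree $0$ at the finite places and vanishes at the infinite ones. By Lemma \ref{regular}, $\ell^cy'\in\mathcal L^0$. Up to an $\ell$-adic unit, $\ell^jy$ equals $\ell^{c+1}(y'+2\delta P)$. Hence $\mathcal L^0\subset G+\ell\mathcal L^0$.

Iterating, we write $z$ as a series $\sum_i\ell^ig_i$ with $g_i\in G$. The series converges in $G$, and $\mathcal L$ is $\ell$-adically separated. So $z$ comes from $G$.
\end{proof}

\section{Some applications}\label{appl}

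\noindent\textbf{Fibres with bounded Brauer group}

Suppose that $\Br(X_{\bar\eta})$ is finite and that $\Pic(X_{\bar\eta})$ is finitely generated, possibly with torsion. Then the groups $\Br(X_\theta)/\Br(k(\theta))$ of the smooth fibres are killed by a fixed integer $n_0$. Hence $\Br(X_\theta)=\Br(X_\theta)[2n_0]+\Br(k(\theta))$. Theorem B therefore applies whenever the Brauer--Manin obstruction is the only one on the fibres above a Hilbert subset, either for rational points or for zero-cycles of degree $1$. One takes $m=1$ for the Hasse principle, and any $m$ for weak approximation.

This contains Theorems A, B and C of \cite{Liang}, and needs no condition on the degenerate fibres. If the fibres satisfy the Hasse principle, or weak approximation, one may take $n=1$ in Theorem B. No geometric hypothesis at all is then left.

\bigskip
\noindent\textbf{Regular fibres}

Theorem C applies to every fibration over $\P^r$ in K3 surfaces, in Enriques surfaces, in hyper-K\"ahler varieties, or in smooth complete intersections of dimension at least $2$. It uses neither the Tate conjecture nor any finiteness statement for Brauer groups. In particular, it avoids the difficulty with the specialisation of Brauer groups raised for K3 surfaces in \cite[Remarque 2.2]{Liang}.

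\bigskip
\noindent\textbf{Irregular fibres}

Here are two situations in which Theorem C applies although $H^1(X_\eta,\mathcal O)\neq0$.

\begin{itemize}
\item[-] The torsor $\Alb^1(X_\eta)$ is the generic member of a linear system $\P^r$ of plane cubics. Its total space is birational to $\P^2\times\P^{r-1}$.
\item[-] The torsor $\Alb^1(X_\eta)$ is the Jacobian of the curve $y^2=F(x)$, where $F$ is the generic monic polynomial of degree $2g+1$. Mumford's coordinates $F=v^2+uw$ show that its total space is rational.
\end{itemize}

In both cases the Albanese map $X_\eta\to\Alb^1(X_\eta)$ is arbitrary.

\bigskip
\noindent\textbf{Curves on an arbitrary variety}

\begin{proof}[Proof of Corollary D]
If $X$ is a curve, use $X\times\P^1\to\P^1$. Otherwise, a general linear projection of a Veronese embedding makes a blow-up of $X$ into a fibration in curves over $\P^{\dim X-1}$. Let $g$ be the genus of the generic fibre.

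Theorem \ref{main}, applied with $2n$, gives a fibre $C$ over a field $K$ of degree $\equiv1\bmod n$. It has an adelic point orthogonal to $\Br(C)[2n]$. Every element of $\Sha(K,\Pic_C^0)[n]$ is represented by a class in $\Br(C)[2n]$. By Manin's formula \cite{Man}, the Brauer--Manin pairing with such a class is, up to sign, its Cassels--Tate pairing with $[\Pic_C^1]$. So $[\Pic_C^1]$ is orthogonal to $\Sha(K,\Pic^0_C)[n]$. It therefore lies in $n\,\Sha(K,\Pic_C^0)$ \cite[I.6]{Milne}.
\end{proof}

Suppose that $X$ is a counterexample to $(\mathrm E_1)$, with index divisible by a prime $\ell$. Take $n=\ell^j$. Period and index agree for a curve with an adelic point, so $\ell$ divides the order of $[\Pic^1_C]$. Thus, for every $j$, one fixed family of curves on $X$ contains a member whose Jacobian has an element of order $\ell^j$ in its Tate--Shafarevich group. To go from Corollary D to $(\mathrm E_1)$, one would have to bound these groups for suitably chosen members. Our method gives no such bound.

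\end{document}
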